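\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=1.8cm,top=2.3cm,right=1.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dima}{dim_A}
\DeclareMathOperator{\lcodima}{\underline{co\,dim}_A}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Distance weights without porosity]{Muckenhoupt $A_p$-properties of arbitrary distance functions\\ and characterizations of Hardy--Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

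\begin{abstract}
Let $E$ be a closed null set in a metric space with a doubling measure. For every $1\le p\le\infty$ we determine the exact range of $\alpha$ for which $\dist(\cdot,E)^{-\alpha}$ is an $A_p$ weight, with no further assumption on the set or the space. For $1<p<\infty$ the ranges are governed by two numbers. We describe geometrically when both are positive, and which pairs then occur in $\R^n$. In Ahlfors regular spaces we also characterize the sets that admit subcritical global Hardy--Sobolev inequalities of fractional or first order. Our results answer three questions of Dyda, Ihnatsyeva, Lehrb\"ack, Tuominen and V\"ah\"akangas.
\end{abstract}

\maketitle

\section{Introduction}

Powers of the distance $\delta_E=\dist(\cdot,E)$ to a closed set are among the basic examples of Muckenhoupt weights, and they are also the weights of Hardy and Hardy--Sobolev inequalities. Let $X$ be a metric space with a doubling measure $\mu$. Dyda, Ihnatsyeva, Lehrb\"ack, Tuominen and V\"ah\"akangas \cite[Theorem~1.1 and Corollary~3.7]{D} proved that if $E\subset X$ is porous and $1<p<\infty$, then $\delta_E^{-\alpha}\in A_p$ exactly when
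\[
(1-p)\lcodima(E)<\alpha<\lcodima(E),
\]
where $\lcodima$ is the lower Assouad codimension. From this they derived sufficient conditions for Hardy--Sobolev inequalities. Their work leads to two problems:
\begin{itemize}
\item[(i)] What is the range of $\alpha$ for an arbitrary closed set in an arbitrary doubling space?
\item[(ii)] Exactly which sets admit Hardy--Sobolev inequalities, inside or outside the $A_p$ range?
\end{itemize}

Much is known about (i) in $\R^n$. Extending work of Vasin on the circle, Anderson, Lehrb\"ack, Mudarra and V\"ah\"akangas \cite{ALMV} settled the case $p=1$ by means of weak porosity, and found the $A_p$ ranges of weakly porous sets. Pasquariello and Uriarte-Tuero \cite{PU} and, independently, G\'omez Vargas \cite{GV} described the sets that have a nontrivial range for $p>1$; these are called median porous. In \cite{PU} the range is expressed through a family of exponents $\mathrm{Mu}_p(E)$, one for each $p$. One-sided versions are in \cite{GU}. The theory of weakly porous sets was carried over to doubling spaces in \cite{Mu,AGG}, but we know of no result for general sets in that setting.

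Our first theorem solves (i). If $\mu(E)>0$ and $\alpha\ne0$, then $\delta_E^{-\alpha}$ is not a weight, so let $\mu(E)=0$. For a ball $B$ and $0<\tau<1$, write $\mu_B(F)=\mu(F\cap B)/\mu(B)$ and
\[
m_\tau(B)=\sup\{r>0:\mu_B(\delta_E<r)\le\tau\}.
\]
Let $a_\tau$ and $b_\tau$ be the suprema of those $\rho\ge0$ for which there is a constant $C$ such that, respectively,
\[
\mu_B\bigl(\delta_E<m_\tau(B)/\lambda\bigr)\le C\lambda^{-\rho}
\qquad\text{and}\qquad
\mu_B\bigl(\delta_E>\lambda m_\tau(B)\bigr)\le C\lambda^{-\rho}
\]
for all balls $B$ and all $\lambda\ge1$. We omit $\tau$ when $\tau=\frac12$. Thus $m(B)$ is the size of a typical hole of $E$ in $B$, and $a$ and $b$ measure how rare much smaller and much larger holes are.

\begin{thm}\label{t.main}
Let $X$ be a metric space with a doubling measure $\mu$, and let $\emptyset\ne E\subset X$ be closed with $\mu(E)=0$. Let $\alpha\ne0$ and $w=\delta_E^{-\alpha}$. Then
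\begin{itemize}
\item[(A)] $w\in A_p$, for $1<p<\infty$, if and only if $-\min\{b,(p-1)a\}<\alpha<\min\{a,(p-1)b\}$.
\item[(B)] $w\in A_1$ if and only if $0<\alpha<a$ and $\sup_B\delta_E\le Cm(B)$ for some $C$ and all balls $B$.
\item[(C)] $w\in A_\infty$ if and only if $-\sup_\tau b_\tau<\alpha<\sup_\tau a_\tau$.
\end{itemize}
\end{thm}

For porous sets $a=\lcodima(E)$ and $b=\infty$, and we recover the theorem of \cite{D}. In $\R^n$ we see that the exponents $\mathrm{Mu}_p(E)$, $1<p<\infty$, are determined by two numbers. The proof of Theorem~\ref{t.main} is a short distribution argument, and the geometry enters in two companion results. Theorem~\ref{t.gauge} shows, in every doubling space, that $a,b>0$ precisely when a fixed portion of each ball is filled by holes of roughly one size, and this size is comparable for neighboring balls. In length spaces this reduces to median porosity. Theorem~\ref{t.real} shows that every pair $(a,b)\in(0,n]\times(0,\infty]$ occurs in $\R^n$. These results are proved in Section~\ref{s.ap}, after the preliminaries of Section~\ref{s.prel}.

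Turning to (ii), let $s,Q>0$, $1\le p\le q<\infty$ and $\beta\in\R$, and set
\begin{equation}\label{e.par}
\kappa=Q-\tfrac qp(Q-sp),\qquad \alpha=Q-\tfrac qp(Q-sp+\beta)=\kappa-\tfrac qp\beta .
\end{equation}
We always assume that $\kappa\ge0$. The case $\kappa=0$ is that of the critical exponent $q=Qp/(Q-sp)$. The first order Hardy--Sobolev inequality, in which $s=1$, is
\begin{equation}\label{e.HS}
\Bigl(\int_X|f|^q\delta_E^{-\alpha}\,d\mu\Bigr)^{1/q}\le C\Bigl(\int_Xg^p\delta_E^\beta\,d\mu\Bigr)^{1/p}.
\end{equation}
It is required for all Lipschitz functions $f$ with bounded support and all upper gradients $g$ of $f$. In \cite{D} it is proved, for $p>1$, when $\lcodima(E)>\max\{\alpha,\beta/(p-1)\}$. In $\R^n$, Lehrb\"ack and V\"ah\"akangas \cite{LV}, building on Horiuchi \cite{Ho}, showed that the second bound is not needed if $\dima(E)<n-1$. They also characterized the subcritical inequality for $\beta=0$, and gave necessary conditions for other $\beta$. Critical inequalities for some nonporous sets were obtained in \cite{PU}.

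We give a characterization for all $\beta$. It involves the \emph{$(p,\beta)$-escape condition} of Definition~\ref{d.esc}, a local condition that does not depend on $q$: separating a hole of $E$ from all holes three times as large must cost a definite amount of energy.

\begin{thm}\label{t.HS}
Let $X$ be an unbounded Ahlfors $Q$-regular space supporting a $(1,1)$-Poincar\'e inequality, and let $s=1$. Let $E\neq\emptyset$ be a closed null set such that $\delta_E^\beta$ is integrable on balls. If $\kappa=0$, assume that $E$ is porous. Then \eqref{e.HS} holds if and only if
\[
\dima(E)<\min\bigl\{Q,\tfrac qp(Q-p+\beta)\bigr\}
\]
and $E$ satisfies the $(p,\beta)$-escape condition.
\end{thm}

For the Hardy inequality, that is for $q=p$, this becomes purely geometric in geodesic spaces: the inequality holds if and only if $\dima(E)<Q-p+\beta$ and $X\setminus E$ satisfies a John condition at infinity (Corollary~\ref{c.hardy}). Fractional inequalities are characterized in Section~\ref{s.frac}, and Theorem~\ref{t.HS} is proved in Section~\ref{s.first}. The sufficient conditions do not need Ahlfors regularity. They rest on the potential estimates of Section~\ref{s.pot}, which replace the Riesz potential estimates of \cite{D}.

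Three questions about the bound $\lcodima(E)>\beta/(p-1)$ are raised in \cite[Remarks~5.6, 6.2 and~6.3]{D}. We show that for porous sets this bound can always be removed in the fractional case (Theorem~\ref{t.frac}), that it can be removed in the first order case when $\lcodima(E)>1$ (Proposition~\ref{p.esc}), and that it is sharp for each codimension in $(0,1]$ (Remark~\ref{r.sharp}).

We do not characterize the critical first order inequality for nonporous sets. For its fractional analogue with the Gagliardo seminorm, this is done in Theorem~\ref{t.crit}.

\section{Preliminaries on doubling spaces}\label{s.prel}

Throughout, $(X,d)$ has at least two points, and $\mu$ is a Borel measure with $0<\mu(2B)\le C_D\mu(B)<\infty$ for all open balls $B$. Every ball comes with a center and a radius. The space is $Q$-regular if $\mu(B(x,r))\approx r^Q$ for $0<r<\diam(X)$. Constants implicit in $\lesssim$ and $\approx$ never depend on the points, balls or functions under consideration. The mean of $u$ over $B$ is $u_B$, and $\Lip_0(X)$ is the class of Lipschitz functions with bounded support.

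The \emph{covering lemma} \cite[Theorem~1.2]{He} says that a family of balls with bounded radii has a countable disjoint subfamily such that each ball $B$ of the family lies in $5B'$ for a selected $B'$ with $\rad(B)\le2\rad(B')$.

A weight is a function $w$ that is positive almost everywhere and integrable on balls; we write $w(F)=\int_Fw\,d\mu$. The classes $A_p$, $A_1$ and $A_\infty$ are defined, respectively, by the conditions
\[
w_B\bigl((w^{1/(1-p)})_B\bigr)^{p-1}\lesssim1,\qquad
w_B\esssup_B\frac1w\lesssim1,\qquad
w(F)\lesssim\mu_B(F)^\eps w(B),
\]
the last for some $0<\eps<1$ and all measurable $F\subset B$. We have $A_p\subset A_\infty$ for $1\le p<\infty$ by \cite[Chapter~I, Theorem~15]{ST}. In general $A_\infty$ is larger than the union of these classes.

From now on $E$ is a nonempty closed set with $\mu(E)=0$. In particular, $X\setminus E$ is dense. We write $\delta=\delta_E$ and $E_r=\{\delta<r\}$. The number $\theta=\lcodima(E)$ is the supremum of the $\rho\ge0$ such that
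\begin{equation}\label{e.codim}
\mu_{B(x,R)}(E_r)\lesssim(r/R)^\rho
\end{equation}
for $x\in E$ and $0<r<R<2\diam(X)$. By doubling, \eqref{e.codim} then holds for all $x\in X$ and all $r>0$. Summing over the sets $\{2^{-j-1}\lambda R\le\delta<2^{-j}\lambda R\}$ gives, for $B=B(x,R)$ and $\lambda>0$,
\begin{equation}\label{e.int}
\int_{B\cap E_{\lambda R}}\delta^{-\gamma}\,d\mu\lesssim\lambda^{\rho-\gamma}R^{-\gamma}\mu(B)
\qquad\text{if }\max\{0,\gamma\}<\rho<\theta .
\end{equation}
In particular, $(\delta^{-\gamma})_B\lesssim R^{-\gamma}$ when $0\le\gamma<\theta$.

The set $E$ is porous if, for some $c>0$, each set $B(x,R)\setminus E$ with $x\in E$ and $0<R<2\diam(X)$ contains a ball of radius $cR$. We use the following facts from \cite[Sections~2 and~3]{D}.
\begin{itemize}
\item[(F1)] $E$ is porous if and only if $\theta>0$. If $X$ is $Q$-regular, then $\theta=Q-\dima(E)$, where $\dima$ is the Assouad dimension.
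\item[(F2)] If $\gamma>0$ and $(\delta^{-\gamma})_{B(x,R)}\lesssim R^{-\gamma}$ for $x\in E$ and $0<R<2\diam(X)$, then $\theta>\gamma$; see \cite[Remark~3.2 and Lemma~3.3]{D}.
\end{itemize}

\section{Powers of arbitrary distance functions as weights}\label{s.ap}

Only the doubling property is assumed in this section. Since $E$ is a closed null set, we have $0<m_\tau(B)<\infty$ and
\begin{equation}\label{e.med}
\mu_B\bigl(\delta<m_\tau(B)\bigr)\le\tau\le\mu_B\bigl(\delta\le m_\tau(B)\bigr).
\end{equation}
Moreover, $\mu_B(\delta\le r)>\tau$ implies $m_\tau(B)\le r$, and $\mu_B(\delta<r)\le\tau$ implies $m_\tau(B)\ge r$. By \eqref{e.med},
\begin{equation}\label{e.low}
(\delta^{-\alpha})_B\ge\min\{\tau,1-\tau\}\,m_\tau(B)^{-\alpha}\qquad\text{for all }\alpha\in\R.
\end{equation}
The first lemma identifies when \eqref{e.low} can be reversed. Comparing a weight with its medians is a classical idea, see \cite{ST}; it was applied to distance weights in \cite{PU,GU}.

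\begin{lem}\label{l.tail}
Let $\alpha\ne0$, $w=\delta^{-\alpha}$ and $0<\tau<1$. Then $-b_\tau<\alpha<a_\tau$ if and only if $w\in A_\infty$ and $w_B\lesssim m_\tau(B)^{-\alpha}$ for all balls $B$.
\end{lem}

\begin{proof}
Write $L=m_\tau(B)^{-\alpha}$. For either sign of $\alpha$, the first condition says that for some $u>1$
\begin{equation}\label{e.tail}
\mu_B(w>\lambda L)\lesssim\lambda^{-u}\qquad\text{for all $B$ and all }\lambda\ge1.
\end{equation}
If this holds and $1<u'<u$, then $((w^{u'})_B)^{1/u'}\lesssim L\lesssim w_B$ by \eqref{e.low}. H\"older's inequality gives both $w_B\lesssim L$ and $w\in A_\infty$. Conversely, these two properties imply, for $F=B\cap\{w>\lambda L\}$, that
\[
\lambda L\,\mu_B(F)\le w(F)/\mu(B)\lesssim\mu_B(F)^\eps L .
\]
This is \eqref{e.tail} with $u=1/(1-\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
(A) Let $\alpha'=\alpha/(1-p)$. By \eqref{e.low}, the $A_p$ condition is equivalent to the two estimates
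\[
(\delta^{-\alpha})_B\lesssim m(B)^{-\alpha},\qquad(\delta^{-\alpha'})_B\lesssim m(B)^{-\alpha'}.
\]
When it holds, $\delta^{-\alpha'}\in A_{p/(p-1)}$, so both weights are in $A_\infty$. By Lemma~\ref{l.tail}, $w\in A_p$ if and only if $\alpha$ and $\alpha'$ both lie in $(-b,a)$. This is the claim.

(B) If $\alpha<0$, then $1/w$ is essentially unbounded on balls centered in $E$, and $w\notin A_1$. If $\alpha>0$, the $A_1$ condition reads $w_B\sup_B\delta^\alpha\lesssim1$. By \eqref{e.low} and the inequality $\sup_B\delta\ge m(B)$, it holds if and only if $w_B\lesssim m(B)^{-\alpha}$ and $\sup_B\delta\lesssim m(B)$. Now apply Lemma~\ref{l.tail}.

(C) Sufficiency is part of Lemma~\ref{l.tail}. Let $w\in A_\infty$. The set $F=B\cap\{w>w_B/2\}$ satisfies $w(F)\ge w(B)/2$, so $\mu_B(F)>\sigma$ for a fixed $\sigma\in(0,1)$. Hence $m_\tau(B)^{-\alpha}\ge w_B/2$, where $\tau=\sigma$ if $\alpha>0$ and $\tau=1-\sigma$ if $\alpha<0$. Lemma~\ref{l.tail} gives $-b_\tau<\alpha<a_\tau$.
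\end{proof}

\begin{rem}\label{r.por}
Let $E$ be porous and $B=B(x,R)$ with $R<2\diam(X)$. Then $m(B)\gtrsim R$ by \eqref{e.codim}, and $|m(B)-\delta(x)|\le R$. Thus $m(B)\approx R+\delta(x)\approx\sup_B\delta$. If $\delta(x)>2R$, then $\delta\approx m(B)$ on $B$, and otherwise $m(B)\approx R$. It follows that $a=\theta$ and $b=\infty$. So Theorem~\ref{t.main} contains \cite[Corollary~3.7]{D}.
\end{rem}

We next decide when the interval in Theorem~\ref{t.main}(A) is nonempty. Call $B(x,r)$ and $B(y,R)$ \emph{neighbors} if $\frac12\le r/R\le2$ and $d(x,y)\le r+R$.

\begin{defn}
A positive function $h$ on the balls of $X$ is a \emph{gauge} for $E$ if, for some $K\ge2$,
\begin{itemize}
\item[(G1)] $\mu_B\bigl(h(B)/K\le\delta\le Kh(B)\bigr)\ge1/K$ for every ball $B$;
\item[(G2)] $h(B)\le Kh(B')$ whenever $B$ and $B'$ are neighbors.
\end{itemize}
\end{defn}

Condition (G2) is modeled on the doubling of the largest hole, used for $A_1$ in \cite{Mu}. In the next theorem, (C) is a condition of John--Str\"omberg type \cite{St}, and (E) is the metric form of the median porosity of \cite{PU}. The proof of (D)$\Rightarrow$(B) is a stopping argument of John--Nirenberg type; compare \cite{GU} on the line.

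\begin{thm}\label{t.gauge}
Let $\sigma_0=C_D^{-4}/4$. The following conditions are equivalent.
\begin{itemize}
\item[(A)] $\delta^{-\alpha}\in A_p$ for some $\alpha\ne0$ and $1<p<\infty$;
\item[(B)] $a>0$ and $b>0$;
\item[(C)] $m_{1-\sigma_0}(B)\lesssim m_{\sigma_0}(B)$ for all balls $B$;
\item[(D)] $E$ has a gauge.
\end{itemize}
If $\sup_B\mu((1+\eps)B)/\mu(B)\to1$ as $\eps\to0$, which holds in length spaces \cite{Bu}, they are also equivalent to
\begin{itemize}
\item[(E)] there are $0<\sigma<\tau<1$ such that $m_\tau(B)\lesssim m_\sigma(B)$ for all balls $B$.
\end{itemize}
\end{thm}

\begin{proof}
Theorem~\ref{t.main} gives (A)$\Leftrightarrow$(B). If (B) holds, then $\mu_B(\delta/m(B)\notin[1/\lambda,\lambda])<\sigma_0$ for a fixed large $\lambda$. Hence $m(B)/\lambda\le m_{\sigma_0}(B)\le m_{1-\sigma_0}(B)\le\lambda m(B)$, and (C) follows.

(C)$\Rightarrow$(D). Take $h=m$. Condition (G1) follows from \eqref{e.med}. If $B'$ is a neighbor of $B$, then $B'\subset5B\subset13B'$. Therefore both $\{\delta\le m(B')\}$ and $\{\delta\ge m(B')\}$ have $\mu_{5B}$-measure at least $2\sigma_0$, and
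\[
m_{\sigma_0}(5B)\le m(B')\le m_{1-\sigma_0}(5B).
\]
This also applies to $B'=B$, and (G2) follows.

(D)$\Rightarrow$(B). Fix a ball $B$ of radius $r$. Put $\phi=|\log_K(\delta/h(B))|$ on $X\setminus E$, and consider the decreasing sets
\[
U_j=\{x\in(1+2^{-j})B\setminus E:\phi(x)>3j\},\qquad j\ge0.
\]
Let $x\in U_{j+1}$. For $k\ge0$ write $B_k=B(x,2^{-k}r)$ and $c_k=|\log_K(h(B_k)/h(B))|$. By (G2), $c_0\le1$ and $c_{k+1}\le c_k+1$. By (G1), $|\phi-c_k|\le1$ on a set $G_k\subset B_k$ with $\mu(G_k)\ge\mu(B_k)/K$. Since $\phi$ is continuous at $x$ and $\phi(x)>3j+3$, there is a least $k$ with $c_k>3j+1$. For this $k$ we have $c_k\le3j+2$ and $k\ge3j+1$. Hence $B_k\subset(1+2^{-j})B$ and $3j<\phi\le3j+3$ on $G_k$. In other words, $G_k\subset U_j\setminus U_{j+1}$.

The covering lemma, applied to these stopping balls, gives $\mu(U_{j+1})\le C_1\mu(U_j\setminus U_{j+1})$ with $C_1=KC_D^3$. Thus $\mu(U_j)\le(C_1/(1+C_1))^j\mu(2B)$, and for some $\rho>0$
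\[
\mu_B\bigl(\delta/h(B)\notin[1/\lambda,\lambda]\bigr)\lesssim\lambda^{-\rho},\qquad\lambda\ge1.
\]
This implies first $m(B)\approx h(B)$, and then $a,b\ge\rho$.

Clearly (C) implies (E). Finally, assume (E) and the additional hypothesis on $\mu$, and take $h=m_\sigma$. Again (G1) follows from \eqref{e.med}. Choose $0<\eps<1$ so small that $B\subset B'\subset(1+\eps)B$ implies $|\mu_B(F)-\mu_{B'}(F)|\le\tau-\sigma$ for all $F$. For such balls $m_\sigma(B)\le m_\tau(B')$ and $m_\sigma(B')\le m_\tau(B)$, so $h(B)\approx h(B')$. If $B(x,r)$ and $B(y,R)$ are neighbors and $N=6/\eps$, then
\[
B(x,Nr)\subset B(y,(N+3)r)\subset B(x,(1+\eps)Nr).
\]
The first two balls are reached from $B(x,r)$ and $B(y,R)$ by boundedly many dilations with factors in $[1,1+\eps]$. This proves (G2).
\end{proof}

In $\R^n$ we always have $a\le n$, because $\delta^{-n}$ is not locally integrable. There is no other restriction on positive $a$ and $b$. For related examples on the line, see \cite{PU}.

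\begin{thm}\label{t.real}
For all $a_0\in(0,n]$ and $b_0\in(0,\infty]$ there is a closed null set $E\subset\R^n$ with $a=a_0$ and $b=b_0$.
\end{thm}

\begin{proof}
Let $F\subset[\frac14,\frac34]^n$ be a compact Ahlfors $(n-a_0)$-regular set, a single point if $a_0=n$. Then $\delta_F^\gamma$ is integrable over $[0,1]^n$ if and only if $\gamma>-a_0$. For such $\gamma$, Remark~\ref{r.por} and Lemma~\ref{l.tail} give
\begin{equation}\label{e.F}
(\delta_F^\gamma)_{B(x,r)}\lesssim(r+\delta_F(x))^\gamma .
\end{equation}
If $b_0=\infty$, take $E=F$. Otherwise let $\ell(x)=(1+|x|)^{-n/b_0}$, and divide each cube $z+[0,1]^n$, $z\in\Z^n$, into cubes $P$ of side $1/\lceil1/\ell(z)\rceil$. Let $F_P$ be the image of $F$ under the dilation and translation taking $[0,1]^n$ to $P$, and put $E=\bigcup_PF_P$.

Cubes within a bounded distance of $x$ have side comparable to $\ell(x)$, so $\delta\approx\delta_{F_P}$ on $P$. Hence $\delta^\gamma$ is locally integrable exactly when $\gamma>-a_0$, and then $\int_P\delta^\gamma\approx\int_P\ell^\gamma$. Fix such a $\gamma$ and a ball $B=B(x,r)$. If $r\ge C_0\ell(x)$, with $C_0$ a large constant, then every cube meeting $B$ has diameter less than $r/2$, and
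\[
\int_{\frac12B}\ell^\gamma\lesssim\int_B\delta^\gamma\lesssim\int_{2B}\ell^\gamma .
\]
If $r<C_0\ell(x)$, then $\ell\approx\ell(x)$ on $B$, and $\delta$ is on $B$ the minimum of boundedly many functions $\delta_{F_P}$. So $(\delta^\gamma)_B\lesssim(r+\delta(x))^\gamma$, trivially if $\gamma\ge0$ and by \eqref{e.F} if $\gamma<0$.

Consequently, for $\alpha>0$ and $1<p<\infty$, we have $\delta^{-\alpha}\in A_p$ if and only if $\alpha<a_0$ and $(1+|x|)^{n\alpha/b_0}\in A_p$. The latter means $\alpha<(p-1)b_0$. By Theorem~\ref{t.main}, $\min\{a,(p-1)b\}=\min\{a_0,(p-1)b_0\}$ for all $p$. Let $p\to\infty$ and $p\to1$.
\end{proof}

\section{Boundedness results for two potentials}\label{s.pot}

\emph{For the rest of the paper we assume that $\mu(B(x,r))\gtrsim r^Q$ for all $x\in X$ and $r>0$. The parameters are as in \eqref{e.par}, with $\kappa\ge0$, and we write $w=\delta^{-\alpha}$ and $v=\delta^\beta$.}

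\medskip
For $x\notin E$ and $k\in\Z$, let $r_k=2^k\delta(x)$ and $B_k=B(x,r_k)$. Given a finite Borel measure $\nu$ and a measurable $g\ge0$, define
\[
\mathcal W\nu(x)=\sum_{k\in\Z}r_k^s\Bigl(\frac{\nu(B_k)}{(r_k+\delta(x))^\beta\mu(B_k)}\Bigr)^{1/p},
\qquad
\mathcal Sg(x)=\sum_{k\in\Z}r_k^s\inf_{B_k}g .
\]
The first is a potential of Wolff type. Unlike the Riesz potential, both can be estimated without any integrability of $v^{1/(1-p)}$.

\begin{thm}\label{t.pot}
Assume that $\theta>\max\{0,\alpha\}$. Then
\begin{itemize}
\item[(A)] $\lambda^qw(\{\mathcal W\nu>\lambda\})\lesssim\nu(X)^{q/p}$ for all $\lambda>0$;
\item[(B)] $\|\mathcal Sg\|_{L^q(w)}\lesssim\|g\|_{L^p(v)}$.
\end{itemize}
\end{thm}

\begin{proof}
We have $-\alpha=\frac qp(\beta-sp)+Q(\frac qp-1)$. So \eqref{e.int} and the lower bound for $\mu$ give an $\eps>0$ such that
\begin{equation}\label{e.far}
w\bigl(B(y,R)\cap E_{\lambda R}\bigr)\lesssim\lambda^\eps\bigl(R^{\beta-sp}\mu(B(y,R))\bigr)^{q/p}
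\end{equation}
for all $y\in X$ and $R,\lambda>0$. We also need Hedberg's splitting \cite{Hed}, in the form
\begin{equation}\label{e.hed}
\delta(x)^{-\beta/p}\sum_{k\le0}r_k^s\min\{H,Mr_k^{-Q}\}^{1/p}\lesssim\bigl(\delta(x)^\alpha HM^{q/p-1}\bigr)^{1/q},\qquad H,M>0.
\end{equation}
For $q=p$ this is a geometric series. For $q>p$, use $r_k^s\le\delta(x)^{\kappa/q}r_k^{Q/p-Q/q}$ and split the sum where $r_k^Q=M/H$. In both potentials, call the terms with $k\le-4$ \emph{near} and the others \emph{far}. For near terms, $\delta\approx\delta(x)$ on $5B_k$.

(A) By homogeneity let $\lambda=2$, and put $M=\nu(X)$. It suffices to consider $x$ in a bounded set, so that the covering lemma applies below.

Suppose the near terms have sum greater than $1$. By \eqref{e.hed} with $H=\sup_{k\le-4}\nu(B_k)/\mu(B_k)$, there is $k\le-4$ with
\[
w(5B_k)\lesssim\delta(x)^{-\alpha}\mu(B_k)\lesssim M^{q/p-1}\nu(B_k).
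\]
By the covering lemma, the set of such $x$ has $w$-measure at most $CM^{q/p}$.

Suppose the far terms have sum greater than $1$. Then for some $k\ge-3$ the $k$th term exceeds $c2^{-k\eps/(2q)}$, and so
\begin{equation}\label{e.Ak}
\bigl(r_k^{\beta-sp}\mu(B_k)\bigr)^{q/p}\le C2^{k\eps/2}\nu(B_k)^{q/p}.
\end{equation}
Fix $k$, and let $\Omega_k$ be the set of $x$ satisfying \eqref{e.Ak}. Apply the covering lemma to the corresponding balls $B_k$, obtaining disjoint balls $B^i$ of radii $R_i$. Every $x\in\Omega_k$ lies in some $5B^i$ with $\delta(x)\le2^{1-k}R_i$. By \eqref{e.far} and \eqref{e.Ak},
\[
w(\Omega_k)\lesssim2^{-k\eps}2^{k\eps/2}\sum_i\nu(B^i)^{q/p}\le2^{-k\eps/2}M^{q/p}.
\]
Summation over $k\ge-3$ proves (A).

(B) Let $h=g^pv$ and $M=\int h\,d\mu$. Let $H$ be the square of the Hardy--Littlewood maximal function of $h^{1/2}$, so that $\int H\,d\mu\lesssim M$. For near terms,
\[
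(\inf_{B_k}g)^p\lesssim\delta(x)^{-\beta}\min\{H(x),Mr_k^{-Q}\}.
\]
By \eqref{e.hed}, their sum has $L^q(w)$-norm at most $CM^{1/p}$.

Let $S_k(x)$ be a far term. By \eqref{e.codim} there is $c>0$ with $\mu(B_k\setminus E_{cr_k})\ge\mu(B_k)/2$. For $y\in B_k\setminus E_{cr_k}$, the number $R_y=\delta(y)/c$ satisfies $r_k\le R_y\le9r_k/c$, and $x$ belongs to $F_{k,y}=B(y,R_y)\cap E_{2^{1-k}R_y}$. Averaging $g^p$ over these $y$ gives
\[
S_k(x)^p\lesssim\int_{X\setminus E}\frac{\chi_{F_{k,y}}(x)\,h(y)}{R_y^{\beta-sp}\mu(B(y,R_y))}\,d\mu(y).
\]
Minkowski's inequality in $L^{q/p}(w)$ and \eqref{e.far} yield $\|S_k\|_{L^q(w)}^p\lesssim2^{-k\eps p/q}M$. Summing the norms completes the proof.
\end{proof}

We pass from weak to strong estimates by Maz'ya's truncation method \cite{Ma}. For $j\in\Z$ let $f_j=\min\{(|f|-2^j)_+,2^j\}$. If $2^{jq}w(\{f_j\ge2^j\})\lesssim M_j^{q/p}$ for all $j$, then
\begin{equation}\label{e.trunc}
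\int_X|f|^qw\,d\mu\lesssim\sum_j2^{jq}w(\{f_j\ge2^j\})\lesssim\Bigl(\sum_jM_j\Bigr)^{q/p}.
\end{equation}

\section{Fractional Hardy--Sobolev inequalities}\label{s.frac}

Let $0<s<1$ and $1\le t<\infty$. We study the inequality
\begin{equation}\label{e.FHS}
\|f\|_{L^q(w)}\le C\|Df\|_{L^p(v)}\quad\text{for all }f\in\Lip_0(X),
\end{equation}
where
\[
Df(y)=\Bigl(\int_{X\setminus\{y\}}\frac{|f(y)-f(z)|^t}{d(y,z)^{st}\mu(B(y,d(y,z)))}\,d\mu(z)\Bigr)^{1/t}.
\]
Compared with \cite[Theorem~5.3]{D}, the next result drops the bound $\theta>\beta/(p-1)$, the chain condition and reverse doubling. It also allows $p=1$.

\begin{thm}\label{t.frac}
If $\lcodima(E)>\max\{0,\alpha\}$, then \eqref{e.FHS} holds.
\end{thm}

\begin{proof}
Let $B$ be a ball of radius $r$ and let $y\in B$. By H\"older's inequality and doubling,
\[
(|f-f_B|)_B\le2(|f-f(y)|)_B\lesssim r^sDf(y).
\]
For $x\notin E$, the means $f_{B_k}$ tend to $f(x)$ as $k\to-\infty$ and to $0$ as $k\to\infty$. Therefore $|f(x)|\le\sum_k|f_{B_k}-f_{B_{k+1}}|\lesssim\mathcal S(Df)(x)$. Apply Theorem~\ref{t.pot}(B).
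\end{proof}

For the converse, let $X$ be $Q$-regular. With a center $x$ understood, put
\[
\Phi(r)=r^{\alpha-Q}w(B(x,r)),\qquad V(r)=r^{-\beta-Q}v(B(x,r)).
\]
If $\beta\ge0$ and $\delta(x)\le r$, then $V(r)\lesssim1$. For negative $\beta$ we have a substitute.

\begin{lem}\label{l.interp}
Let $X$ be $Q$-regular and $\beta<0$. If $\kappa=0$, assume that $E$ is porous. Then there is $0<\xi<1$ such that $V(r)\lesssim\Phi(r)^{\xi p/q}$ for all $x\in E$ and $r>0$.
\end{lem}

\begin{proof}
Let $\gamma=-\beta$. Since $\kappa=0$ forces $q>p$, we have $\alpha=\kappa+\gamma q/p>\gamma$. Take $\eps=0$ if $\kappa>0$, and $0<\eps<\min\{\gamma,\theta\}$ otherwise. The mean of $(r/\delta)^\eps$ over $B(x,r)$ is bounded. H\"older's inequality gives $V(r)\lesssim\Phi(r)^{(\gamma-\eps)/(\alpha-\eps)}$, and in both cases this exponent is less than $p/q$.
\end{proof}

We assume that, for some and hence every $x_0\in X$,
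\begin{equation}\label{e.fin}
\int_X(1+d(x_0,y))^{-sp-Qp/t}\,v(y)\,d\mu(y)<\infty.
\end{equation}
If $v$ is a weight and \eqref{e.fin} fails, then \eqref{e.FHS} has no content. Indeed, for $f\ne0$ we have $Df(y)\ge c_f\,d(x_0,y)^{-s-Q/t}$ for distant $y$, so the right-hand side is infinite. The following theorem extends \cite[Proposition~5.5]{D}, where $E$ is porous, $\beta\ge0$ and $t\le q$.

\begin{thm}\label{t.fracnec}
Let $X$ be $Q$-regular. Assume \eqref{e.fin} and $\eta:=sp+Qp/t-Q-\beta>0$. If $\kappa=0$, assume that $E$ is porous. Then \eqref{e.FHS} holds if and only if
\[
\dima(E)<\min\bigl\{Q,\tfrac qp(Q-sp+\beta)\bigr\}.
\]
\end{thm}

\begin{proof}
The displayed condition says that $\theta>\max\{0,\alpha\}$, so sufficiency is Theorem~\ref{t.frac}. Assume \eqref{e.FHS}, and let $T(r)=\sum_{k\ge0}2^{-k\eta}V(2^kr)$. Then
\[
T(r)\approx r^{-\beta-Q}\int_X(1+d(x,y)/r)^{-sp-Qp/t}\,v(y)\,d\mu(y)<\infty.
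\]
As in \cite{D}, we test with a bump function, $f=\min\{1,(2-d(x,\cdot)/r)_+\}$. From $|f(y)-f(z)|\le\min\{1,d(y,z)/r\}$ we get $Df\lesssim r^{-s}$. If $d(x,y)\ge4r$, only $z\in B(x,2r)$ contribute to $Df(y)$. Hence $Df(y)\lesssim r^{-s}(1+d(x,y)/r)^{-s-Q/t}$ for all $y$, and \eqref{e.FHS} gives
\begin{equation}\label{e.test}
\Phi(r)^{p/q}\lesssim T(r)\qquad\text{for all }x\in X,\ r>0.
\end{equation}

Let $x\in E$. If $\beta\ge0$, then $T(r)\lesssim1$. If $\beta<0$, then Lemma~\ref{l.interp}, \eqref{e.test} and the inequality $T(2^kr)\le2^{k\eta}T(r)$ give
\[
T(r)\lesssim\sum_{k\ge0}2^{-k\eta}T(2^kr)^\xi\lesssim T(r)^\xi,
\]
so again $T(r)\lesssim1$. Thus $\Phi(r)\lesssim1$. If $\alpha>0$, then (F2) gives $\theta>\alpha$, as required.

It remains to prove that $E$ is porous when $\alpha\le0<\kappa$. In this case $\beta>0$. Fix $x\notin E$, and for $k\ge0$ let $r_k=2^k\delta(x)$ and $\omega_k=r_k^{-1}\sup_{B(x,r_k)}\delta$. Since $\beta q/p=\kappa-\alpha$, H\"older's inequality and \eqref{e.test} give
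\[
V(r_k)\lesssim\omega_k^{\kappa p/q}\Phi(r_k)^{p/q}\lesssim\omega_k^{\kappa p/q}T(r_k).
\]
Now $T(r_k)=V(r_k)+2^{-\eta}T(r_{k+1})$. So there is $0<c_0<1$ such that $\omega_k<c_0$ implies $T(r_{k+1})\ge2^{\eta/2}T(r_k)$. If instead $\omega_k\ge c_0$, then $\delta\ge c_0r_k/4$ on a ball of radius $c_0r_k/4$ in $B(x,r_{k+1})$, and $T(r_{k+1})\ge V(r_{k+1})\gtrsim1$. We have $\omega_0\ge1$ and $T(r_k)\lesssim1$. Hence the runs of consecutive $k$ with $\omega_k<c_0$ have length bounded independently of $x$. As $X\setminus E$ is dense, $E$ is porous.
\end{proof}

For the Gagliardo seminorm, $t=p$, we can treat the critical exponent without porosity.

\begin{thm}\label{t.crit}
Let $X$ be $Q$-regular, $\kappa=0$ and $t=p$, and assume \eqref{e.fin}. Then \eqref{e.FHS} holds if and only if
\begin{equation}\label{e.RH}
(w_B)^{p/q}\lesssim\sum_{j\ge0}2^{-jsp}\,v_{2^jB}\qquad\text{for all balls }B.
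\end{equation}
In particular, \eqref{e.FHS} holds when $\alpha$ lies in the range of Theorem~\ref{t.main}(C).
\end{thm}

\begin{proof}
Here $w=v^{q/p}$ and $Q(1-p/q)=sp$. Condition \eqref{e.RH} is a restatement of \eqref{e.test}, whose proof used neither porosity nor the sign of $\eta$. So it is necessary.

Assume \eqref{e.RH} and fix $x\in X$. In this proof only, let $B_k=B(x,2^k)$. Put
\[
u_k=2^{-ksp}v(B_k),\qquad P_k=\sum_{i\ge k}2^{(k-i)Q}u_i .
\]
Then $P_{k+1}\le2^QP_k$, and \eqref{e.RH} says that $w(B_k)\lesssim P_k^{q/p}$. H\"older's inequality on annuli gives $u_j\lesssim\sum_{i\le j}2^{(i-j)sp}w(B_i\setminus B_{i-1})^{p/q}$. Also, $P_j=\sum_{j\le i<k}2^{(j-i)Q}u_i+2^{(j-k)Q}P_k$ for $j\le k$. Two applications of Young's convolution inequality yield
\[
\sum_{j\le k}P_j^{q/p}\lesssim\sum_{j\le k}u_j^{q/p}+P_k^{q/p}\lesssim w(B_k)+P_k^{q/p}\lesssim P_k^{q/p}.
\]
These partial sums therefore grow geometrically, and $P_j\lesssim2^{-\eps(k-j)}P_k$ for $j\le k$ and some $\eps>0$.

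Given $f\in\Lip_0(X)$, define
\[
\nu(F)=\int_F\int_X\frac{|f(y)-f(z)|^p}{d(y,z)^{Q+sp}}\,v(y)\,d\mu(y)\,d\mu(z),\qquad M=\nu(X)\approx\|Df\|_{L^p(v)}^p .
\]
Let $o_k=(|f-f_{B_k}|)_{B_k}$. For every $y$ we have $\int_{B_k}|f(y)-f|^p\,d\mu\gtrsim2^{kQ}o_k^p$, and $d(y,z)\le2^k+d(x,y)$ for $z\in B_k$. Hence $\nu(B_k)\gtrsim o_k^pP_k$. Put $H=\sup_k\nu(B_k)P_k^{-q/p}$. Telescoping and the geometric growth of $P_k$ give
\[
|f(x)|\lesssim\sum_k\min\{HP_k^{q/p-1},M/P_k\}^{1/p}\lesssim(HM^{q/p-1})^{1/q}.
\]
Since $w(5B_k)\lesssim P_k^{q/p}$, each $x$ with $|f(x)|\ge\lambda$ is the center of a ball $B$ with $\lambda^qw(5B)\lesssim M^{q/p-1}\nu(B)$. If the radii of these balls are unbounded, one of them contains the support of $f$. Otherwise the covering lemma applies. In both cases $\lambda^qw(\{|f|\ge\lambda\})\lesssim M^{q/p}$. The truncations satisfy $\sum_j|f_j(y)-f_j(z)|^p\le|f(y)-f(z)|^p$, so \eqref{e.trunc} proves \eqref{e.FHS}.

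Finally, if $-b_\tau<\alpha<a_\tau$, then $(w_B)^{p/q}\lesssim m_\tau(B)^\beta\lesssim v_B$ by Lemma~\ref{l.tail} and \eqref{e.low}.
\end{proof}

\section{First order Hardy--Sobolev inequalities}\label{s.first}

\emph{In this section $s=1$ and $X$ supports a $(1,1)$-Poincar\'e inequality.}

\medskip
A Borel function $g\ge0$ is an upper gradient of $f$ if $|f(x)-f(y)|\le\int_\gamma g\,ds$ for every rectifiable curve $\gamma$ with endpoints $x$ and $y$. For Lipschitz functions we use the usual sum, product and truncation rules; in particular, $g\chi_{\{c<f<c'\}}$ is an upper gradient of $\max\{c,\min\{f,c'\}\}$. The Poincar\'e inequality is the case $u=1$ of
\begin{equation}\label{e.PI}
(|f-f_B|^u)_B\lesssim\rad(B)^u\,(g^u)_{\Lambda B}.
\end{equation}
It implies the case $u=p$, possibly with a larger $\Lambda\ge1$; see \cite[Theorem~5.1]{HK}. We fix one $\Lambda$ for both cases, and write $B_x=B(x,\delta(x)/(4\Lambda))$ for $x\notin E$.

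\begin{defn}\label{d.esc}
Let $x\notin E$ and $r=\delta(x)$. A \emph{test function for $x$} is a Lipschitz function $f\colon X\to[0,1]$ with $f=1$ on $B_x$ and $f=0$ on $X\setminus E_{3r}$. The set $E$ satisfies the \emph{$(p,\beta)$-escape condition} if there is $K\ge1$ such that
\[
\int_{B(x,Kr)}g^p\delta^\beta\,d\mu\ge K^{-1}r^{\beta-p}\mu(B(x,r))
\]
whenever $x\notin E$ and $g$ is an upper gradient of a test function for $x$.
\end{defn}

\begin{thm}\label{t.suff}
Assume the $(p,\beta)$-escape condition. Then $E$ is porous. If also $\lcodima(E)>\alpha$, then \eqref{e.HS} holds.
\end{thm}

\begin{proof}
For $x\notin E$ and $r=\delta(x)$, let $Y_x=\{y\in B(x,Kr):2r\le\delta(y)\le3r\}$. The test function $\psi=\min\{1,(3-\delta/r)_+\}$ has the upper gradient $r^{-1}\chi_{\{2r<\delta<3r\}}$, so $Y_x\ne\emptyset$. Any sequence with $x_0=x$ and $x_{i+1}\in Y_{x_i}$ satisfies
\begin{equation}\label{e.chain}
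2\le\delta(x_{i+1})/\delta(x_i)\le3,\qquad d(x,x_i)\le K\delta(x_i).
\end{equation}
Since $x$ may be taken arbitrarily close to any point of $E$, the set $E$ is porous.

Let $0\le f\in\Lip_0(X)$ have an upper gradient $g$, and let $d\nu=g^pv\,d\mu$, which we may assume to be finite. We claim that some $y\in Y_x$ satisfies
\begin{equation}\label{e.step}
f_{B_x}\le f_{B_y}+C\Bigl(\frac{r^{p-\beta}\nu(B(x,2Kr))}{\mu(B(x,r))}\Bigr)^{1/p}.
\end{equation}
Cover $Y_x$ by boundedly many balls $B_{y_l}$ with $y_l\in Y_x$. Let $S=\max_lf_{B_{y_l}}$ and $A=f_{B_x}$; we may assume that $A>S$. With $\varphi=\min\{1,(2-d(x,\cdot)/\rad(B_x))_+\}$, the function
\[
\min\Bigl\{1,\frac{\psi\,(f-S)_++\varphi\,|f-A|}{A-S}\Bigr\}
\]
is a test function for $x$. It has an upper gradient which, on $B(x,Kr)$, is at most
\[
\frac C{A-S}\Bigl(g+r^{-1}|f-A|\chi_{2B_x}+r^{-1}\sum_l|f-f_{B_{y_l}}|\chi_{B_{y_l}}\Bigr).
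\]
The balls $2\Lambda B_x$ and $\Lambda B_{y_l}$ lie in $B(x,2Kr)$, and $\delta\approx r$ on them. The escape condition and \eqref{e.PI} with $u=p$ give $r^{\beta-p}\mu(B(x,r))\lesssim(A-S)^{-p}\nu(B(x,2Kr))$. This proves \eqref{e.step}.

Choose the points $x_i$ successively according to \eqref{e.step}. Since $\delta(x_i)\to\infty$, we have $f_{B_{x_i}}=0$ for large $i$. By \eqref{e.chain}, the $i$th error is bounded by a constant times the $k$th term of $\mathcal W\nu(x)$, where $k$ is least with $r_k\ge3K\delta(x_i)$. These indices are distinct, so $f_{B_x}\lesssim\mathcal W\nu(x)$. Telescoping over the balls $2^{-j}B_x$, $j\ge0$, and using \eqref{e.PI} gives $|f(x)-f_{B_x}|\lesssim\mathcal W\nu(x)$. Thus $f\lesssim\mathcal W\nu$ on $X\setminus E$.

For general $f$, apply this and Theorem~\ref{t.pot}(A) to the truncations $f_j$, with upper gradients $g\chi_{\{2^j<|f|<2^{j+1}\}}$. Then \eqref{e.trunc} gives \eqref{e.HS}.
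\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.HS}]
Sufficiency is Theorem~\ref{t.suff}. Assume \eqref{e.HS}, and let $\Phi$ and $V$ be as in Section~\ref{s.frac}, with $x\in E$. Radial cutoff functions give
\[
\Phi(R)^{p/q}\lesssim\Bigl(\frac r{R'-R}\Bigr)^pV(R')<\infty,\qquad r\le R<R'\le2r.
\]
If $\beta\ge0$, it follows that $\Phi(r)\lesssim1$. If $\beta<0$, then by Lemma~\ref{l.interp} the bounded sequence $z_j=\Phi((2-2^{-j})r)^{p/q}$ satisfies $z_j\le C2^{jp}z_{j+1}^\xi$. Hence $z_0\le\prod_{j\ge0}(C2^{jp})^{\xi^j}$, and again $\Phi(r)\lesssim1$. By (F2), $\theta>\alpha$ if $\alpha>0$. It remains to prove the escape condition, since this gives $\theta>0$ by Theorem~\ref{t.suff}.

Let $x\notin E$, $r=\delta(x)$ and $B_j=B(x,2^jr)$. Let $f$ be a test function for $x$ with an upper gradient $g$. For integers $J\ge1$ and $j\ge0$, put
\[
e=r^{p-\beta-Q}\int_{B_J}g^pv\,d\mu,\qquad Z_j=r^{p-\beta-Q}\Bigl(\int_{B_j}f^qw\,d\mu\Bigr)^{p/q}.
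\]
As $f=1$ on $B_x$, we have $Z_j\ge c_1>0$. Also $Z_j\lesssim2^{jQ}$. This follows from the bound on $\Phi$ if $\alpha>0$, and from the vanishing of $f$ outside $E_{3r}$ if $\alpha\le0$.

Take $\rho=0$ if $\kappa>0$, and $0<\rho<\theta$ otherwise. Then $\gamma=\kappa p/q+\rho(1-p/q)$ is positive. Since $v=\delta^{\kappa p/q}w^{p/q}$, H\"older's inequality and \eqref{e.codim} give
\[
\int_{B_{j+1}}f^pv\,d\mu\lesssim r^{\kappa p/q}\Bigl(\int_{B_{j+1}}f^qw\,d\mu\Bigr)^{p/q}\bigl(2^{j(Q-\rho)}r^Q\bigr)^{1-p/q}.
\]
Apply \eqref{e.HS} to the product of $f$ and a radial cutoff function between $B_j$ and $B_{j+1}$. Using $\kappa p/q+Q(1-p/q)=p$, we obtain
\[
Z_j\le C_1e+C_12^{-j\gamma}Z_{j+1},\qquad0\le j<J,
\]
with $C_1$ independent of $J$. If $C_1e\le c_1/2$, then $Z_{j+1}\ge2^{j\gamma}Z_j/(2C_1)$, and so
\[
Z_J\ge c_1(2C_1)^{-J}2^{\gamma J(J-1)/2}.
\]
For a large $J$, independent of $x$ and $f$, this contradicts $Z_J\lesssim2^{JQ}$. Hence $e>c_1/(2C_1)$ for this $J$, which is the escape condition.
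\end{proof}

We now give geometric criteria for the escape condition. We say that $X\setminus E$ is \emph{John at infinity} if there is $0<c\le1$ such that every $x\notin E$ is the initial point of a $1$-Lipschitz curve $\Gamma\colon[0,\infty)\to X$ with $\delta(\Gamma(u))\ge cu$ for all $u$.

\begin{prop}\label{p.esc}
Each of the following implies the $(p,\beta)$-escape condition:
\begin{itemize}
\item[(A)] $\theta>0$, and either $\beta\le0$ or $\beta<(p-1)\theta$;
\item[(B)] $\theta>1$;
\item[(C)] $X\setminus E$ is John at infinity.
\end{itemize}
Conversely, if $X$ is geodesic and $\theta>p-\beta$, then the escape condition implies (C).
\end{prop}

\begin{proof}
Fix $x\notin E$ and $r=\delta(x)$. If $\theta>0$, choose a constant $L\ge1$ such that $B=B(x,Lr)$ satisfies $\mu_B(E_{3r})\le\frac12$. A test function $f$ equals $1$ on $B_x$ and vanishes on half of $B$. Hence, for every upper gradient $g$ of $f$,
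\begin{equation}\label{e.one}
1\lesssim(|f-f_B|)_B\lesssim r\,g_{\Lambda B}.
\end{equation}

(A) If $\beta\le0$, then $v\gtrsim r^\beta$ on $\Lambda B$. If $0<\beta<(p-1)\theta$, then $(\delta^{-\beta/(p-1)})_{\Lambda B}\lesssim r^{-\beta/(p-1)}$. In both cases the claim follows from \eqref{e.one} and H\"older's inequality.

(B) For $0<\eps\le\frac14$ let $\zeta=\min\{1,(\delta/(\eps r)-1)_+\}$. Then $f\zeta$ is a test function with the upper gradient $g\chi_{\{\delta>\eps r\}}+(\eps r)^{-1}\chi_{E_{2\eps r}}$. If $1<\rho<\theta$, the second term contributes at most $C\eps^{\rho-1}$ to \eqref{e.one}. For a small fixed $\eps$ we get $1\lesssim r\,(g\chi_{\{\delta>\eps r\}})_{\Lambda B}$. Since $\delta\approx r$ on the remaining set of integration, H\"older's inequality finishes the proof.

(C) Along $\Gamma$ we have $\delta(\Gamma(u))\ge\max\{cu,r-u\}\ge cr/2$. Let $R=cr/(16\Lambda)$ and $B^i=B(\Gamma(iR),R)$ for $0\le i\le N=\lceil4r/(cR)\rceil$. Then $f=1$ on $B^0$, $f=0$ on $B^N$, $B^{i+1}\subset2B^i$, and $\delta\approx r$ on each $2\Lambda B^i$. The Poincar\'e inequality gives $1\lesssim\sum_ir\,g_{2\Lambda B^i}$, and we conclude by H\"older's inequality.

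For the converse, note that $\theta>0$ by Theorem~\ref{t.suff}, and fix $\rho$ with $\max\{0,p-\beta\}<\rho<\theta$. Let $U$ be the component of $B(x,3Kr)\cap\{\delta>\eps r\}$ containing $x$. It is open and contains $B_x$. Let $\zeta$ be as above, and let $\varphi$ be the radial cutoff function between $B(x,2Kr)$ and $B(x,3Kr)$. Since $\zeta\varphi$ vanishes on $\partial U$, the function $f=\zeta\varphi\chi_U$ is Lipschitz. It has an upper gradient $g$ equal to $(\eps r)^{-1}\chi_{\{\eps r<\delta<2\eps r\}}$ on $B(x,Kr)$, and
\[
\int_{B(x,Kr)}g^pv\,d\mu\lesssim\eps^{\rho+\beta-p}\,r^{\beta-p}\mu(B(x,r)).
\]
For a small fixed $\eps$, the escape condition shows that $f$ is not a test function. So $U$ is not contained in $E_{3r}$, and it contains a point $y$ with $\delta(y)=3r$.

A maximal $(\eps r/8)$-separated subset of $U$ containing $x$ and $y$ has bounded cardinality. As $U$ is connected, it contains a chain of distinct points from $x$ to $y$ with steps shorter than $\eps r/4$. Joining them by geodesics gives a curve of length at most $Cr$ on which $\delta\ge\eps r/2$. Repeat the construction from $y$, and continue. On the $i$th piece of the resulting curve $\delta\gtrsim3^ir$, while the length up to the end of that piece is at most $C3^ir$. This proves (C).
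\end{proof}

Theorem~\ref{t.suff} and part (A) contain \cite[Theorem~6.1]{D}. With part (B), we see that $\lcodima(E)>\max\{1,\alpha\}$ suffices for \eqref{e.HS}, with no upper bound on $\beta$. This was known in $\R^n$ \cite{LV} and was asked for metric spaces in \cite[Remark~6.2]{D}.

For $q=p$ we have $\kappa=p>0$ and $\alpha=p-\beta$. Theorems~\ref{t.HS} and~\ref{t.suff} and Proposition~\ref{p.esc} then give the following characterization. Conditions of John type appear as sufficient conditions for Hardy inequalities in \cite{Le}. For their necessity in Sobolev--Poincar\'e inequalities, under a separation property, see \cite{BK}.

\begin{cor}\label{c.hardy}
Let $X$ be geodesic and $Q$-regular, for instance $X=\R^n$ with $Q=n$. Let $1\le p<\infty$, and assume that $\delta_E^\beta$ is integrable on balls. Then
\[
\int_X|f|^p\delta_E^{\beta-p}\,d\mu\le C\int_Xg^p\delta_E^\beta\,d\mu
\]
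holds for all $f\in\Lip_0(X)$ and all their upper gradients $g$ if and only if $\dima(E)<Q-p+\beta$ and $X\setminus E$ is John at infinity.
\end{cor}

\begin{rem}\label{r.sharp}
In \cite[Remark~6.3]{D} it is asked whether, for sets of codimension $\theta<1$, the general bound should be $\beta<(p-1)\theta$ or $\beta<p-1$. The first is correct. Given $0<\theta\le1$, let $F\subset[1,2]$ be a compact Ahlfors $(1-\theta)$-regular set, a point if $\theta=1$. Put
\[
E=\{x\in\R^n:|x|\in F\}.
\]
Then $E$ is $(n-\theta)$-regular, so $\lcodima(E)=\theta$, and $\delta_E(x)=\delta_F(|x|)$.

Let $p>1$ and $\beta\ge(p-1)\theta$. Put $\phi_N=\min\{N,\delta_F^{-\beta/(p-1)}\}\chi_{[1/2,3]}$ and $I_N=\int_\R\phi_N$. Since $|F_r|\approx r^\theta$ for small $r$, we have $I_N\to\infty$. The functions $f_N(x)=I_N^{-1}\int_{|x|}^\infty\phi_N$ belong to $\Lip_0(\R^n)$ and equal $1$ on $B(0,\frac12)$. As $\phi_N^{p-1}\delta_F^\beta\le1$,
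\[
\int_{\R^n}|\nabla f_N|^p\delta_E^\beta\,dx\lesssim I_N^{-p}\int_\R\phi_N^p\delta_F^\beta\le I_N^{1-p}\to0.
\]
So \eqref{e.HS} fails for every $q$. If $p=1$ and $\beta>0$, it fails as well: the radial cutoff function between the radii $\min F-\eps$ and $\min F$ has energy $O(\eps^\beta)$. Thus, for porous sets in $\R^n$, conditions (A) and (B) of Proposition~\ref{p.esc} are the best possible ones that involve only $p$, $\beta$ and the codimension.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AGG} H. Aimar, I. G\'omez and I. G\'omez Vargas, \emph{Weakly porous sets and $A_1$ Muckenhoupt weights in spaces of homogeneous type}, arXiv:2406.14369.

\bibitem{ALMV} T. C. Anderson, J. Lehrb\"ack, C. Mudarra and A. V. V\"ah\"akangas, \emph{Weakly porous sets and Muckenhoupt $A_p$ distance functions}, J. Funct. Anal. 287 (2024), 110558.

\bibitem{Bu} S. M. Buckley, \emph{Is the maximal function of a Lipschitz function continuous?}, Ann. Acad. Sci. Fenn. Math. 24 (1999), 519--528.

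\bibitem{BK} S. M. Buckley and P. Koskela, \emph{Sobolev--Poincar\'e implies John}, Math. Res. Lett. 2 (1995), 577--593.

\bibitem{D} B. Dyda, L. Ihnatsyeva, J. Lehrb\"ack, H. Tuominen and A. V. V\"ah\"akangas, \emph{Muckenhoupt $A_p$-properties of distance functions and applications to Hardy--Sobolev -type inequalities}, Potential Anal. 50 (2019), 83--105; arXiv:1705.01360.

\bibitem{GU} A. C. Goksan and I. Uriarte-Tuero, \emph{One-sided median porous sets and one-sided Muckenhoupt distance functions}, arXiv:2607.01167.

\bibitem{GV} I. G\'omez Vargas, \emph{New characterizations of Muckenhoupt $A_p$ distance weights for $p>1$}, arXiv:2507.18805.

\bibitem{HK} P. Haj{\l}asz and P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000), no.~688.

\bibitem{Hed} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{He} J. Heinonen, \emph{Lectures on Analysis on Metric Spaces}, Springer, 2001.

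\bibitem{Ho} T. Horiuchi, \emph{The imbedding theorems for weighted Sobolev spaces}, J. Math. Kyoto Univ. 29 (1989), 365--403.

\bibitem{Le} J. Lehrb\"ack, \emph{Weighted Hardy inequalities and the size of the boundary}, Manuscripta Math. 127 (2008), 249--273.

\bibitem{LV} J. Lehrb\"ack and A. V. V\"ah\"akangas, \emph{In between the inequalities of Sobolev and Hardy}, J. Funct. Anal. 271 (2016), 330--364.

\bibitem{Ma} V. G. Maz'ya, \emph{Sobolev Spaces}, Springer, 1985.

\bibitem{Mu} C. Mudarra, \emph{Weak porosity on metric measure spaces}, arXiv:2306.11419.

\bibitem{PU} M. Pasquariello and I. Uriarte-Tuero, \emph{Medians, oscillations, and distance functions}, arXiv:2507.21020.

\bibitem{St} J.-O. Str\"omberg, \emph{Bounded mean oscillation with Orlicz norms and duality of Hardy spaces}, Indiana Univ. Math. J. 28 (1979), 511--544.

\bibitem{ST} J.-O. Str\"omberg and A. Torchinsky, \emph{Weighted Hardy Spaces}, Lecture Notes in Math. 1381, Springer, 1989.

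\end{thebibliography}

\end{document}
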